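\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\bbC}{{\mathbb{C}}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ad}{Ad}
\renewcommand{\Re}{\operatorname{Re}}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

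\begin{document}

\title[Invariant Convex Sets and the L\'evy--Khintchine Formula]{On Invariant Convex Sets and the L\'evy--Khintchine Formula for Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Given a closed convex subset $S$ of a finite-dimensional space, we determine all continuous matrix-valued functions $F$ on $\R^n$ for which $\exp(tF(-i\nabla))$, $t>0$, preserves $S$-valued functions. Nothing is assumed about the order, locality, or ellipticity of $F(-i\nabla)$, or about the smoothness of $S$. The answer consists of a L\'evy--Khintchine formula and an inequality involving the support function and the radii of curvature of $S$. For the cone of positive semidefinite matrices this yields the full equivalence of positivity preservation, positive semidefiniteness of the exponentials, conditional positive semidefiniteness, and a L\'evy--Khintchine formula, without any assumption of complete positivity.
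\end{abstract}

\maketitle

{\scriptsize{\tableofcontents}}

\section{Introduction} \label{s1}

The results of this paper are modeled on one classical theorem, and we begin with the terminology needed to state it.

\begin{definition} \label{d1.1}
Let $F\colon\R^n\to\bbC$ satisfy $F(-\xi)=\overline{F(\xi)}$, $\xi\in\R^n$. \\[1mm]
$(i)$ $F$ is {\bf positive semidefinite} if $\sum_{k,l}\overline{c_k}F(\xi_k-\xi_l)c_l\geq0$ for all finite families $\xi_k\in\R^n$, $c_k\in\bbC$. It is {\bf conditionally positive semidefinite} if this holds whenever $\sum_k c_k=0$. \\[1mm]
$(ii)$ A bounded operator in $L^2(\R^n,\bbC^{m\times m})$, $m\geq1$, is {\bf positivity preserving} if it maps the set of functions with positive semidefinite values into itself.
\end{definition}

\begin{theorem}[cf.\ \cite{HS78}, {\cite[Ch.~3]{Ja01}}, {\cite[Theorems XIII.52, XIII.53]{RS78}}, \cite{Sc38}] \label{t1.2} ${}$ \\
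For $F\in C(\R^n)$ with $F(-\xi)=\overline{F(\xi)}$, items $(i)$--$(iv)$ are equivalent: \\[1mm]
$(i)$ The operators $e^{tF(-i\nabla)}$, $t>0$, are bounded and positivity preserving in $L^2(\R^n)$. \\[1mm]
$(ii)$ The functions $e^{tF}$, $t>0$, are positive semidefinite. \\[1mm]
$(iii)$ $F$ is conditionally positive semidefinite. \\[1mm]
$(iv)$ With $\chi$ the characteristic function of the unit ball,
\begin{equation} \label{1.1}
F(\xi)=c+i(b\cdot\xi)-\sum_{j=1}^d(\sigma_j\cdot\xi)^2+\int\big[e^{i(\xi\cdot y)}-1-i\chi(y)(\xi\cdot y)\big]\,d\nu(y),
\end{equation}
where $c\in\R$, $b,\sigma_j\in\R^n$, and $\nu$ is a L\'evy measure, that is, a nonnegative measure on $\R^n\backslash\{0\}$ integrating $\min(1,|y|^2)$. \\[1mm]
In particular, these conditions imply $F(\xi)=O(1+|\xi|^2)$.
\end{theorem}

Gesztesy and Pang \cite{GP17} asked what becomes of this theorem for matrix-valued functions. They retained the equivalence of $(ii)$ and $(iii)$ by passing to entrywise exponentials. They also showed that these exponentials, acting by right multiplication, never preserve positivity when $m\geq2$, and they left $(iv)$ aside. One is thus led to ask which translation invariant semigroups \emph{do} preserve positivity of matrix-valued functions.

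We answer this question, and we do so with an arbitrary closed convex set in place of the positive semidefinite matrices. The problem then also covers contractivity in the supremum norm and invariant regions for systems.

Let $V\neq\{0\}$ be a finite-dimensional real Euclidean space with complexification $V_\bbC$. A {\bf symbol} is a continuous function $F\colon\R^n\to\cL(V_\bbC)$ with $F(-\xi)=\overline{F(\xi)}$. It acts on the space $\cT$ of $V$-valued trigonometric polynomials (with arbitrary frequencies) by $F(-i\nabla)e^{i(\xi\cdot x)}w=e^{i(\xi\cdot x)}F(\xi)w$. For $q\in V$, the solution of $\partial_tu=F(-i\nabla)u+q$ with initial value $f\in\cT$ is
\begin{equation} \label{1.2}
U_tf=e^{tF(-i\nabla)}f+\int_0^te^{sF(0)}q\,ds.
\end{equation}
The case of interest is $q=0$; general $q$ is needed to treat Cartesian products.

\begin{definition} \label{d1.3}
Let $S\subseteq V$ be nonempty, closed, and convex. \\[1mm]
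$(i)$ $S$ is {\bf invariant} for $(F,q)$ if $U_tf$ is $S$-valued for all $t>0$ and all $S$-valued $f\in\cT$. \\[1mm]
$(ii)$ $S$ is {\bf proper} if it has interior points and contains no line. It is {\bf irreducible} if it cannot be written as $S_1+S_2$ with $S_a\subseteq V_a\neq\{0\}$, $V=V_1\oplus V_2$ $($not necessarily orthogonal\,$)$. \\[1mm]
$(iii)$ A symbol $F$ is of {\bf L\'evy--Khintchine type} if
\begin{align} \label{1.3}
\begin{split}
F(\xi)&=C+i(b\cdot\xi)+\sum_{j=1}^d\big[-(\sigma_j\cdot\xi)^2+2i(\sigma_j\cdot\xi)W_j\big] \\
&\quad+\int\big[\big(e^{i(\xi\cdot y)}-1\big)T(y)-i\chi(y)(\xi\cdot y)\big]\,d\nu(y).
\end{split}
\end{align}
Here $b\in\R^n$, the vectors $\sigma_1,\dots,\sigma_d\in\R^n$, $0\leq d\leq n$, are linearly independent, $C,W_j\in\cL(V)$, $\nu$ is a L\'evy measure, and $T$ is a bounded measurable $\cL(V)$-valued function satisfying
\begin{equation} \label{1.4}
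\int\|T(y)-I\|^2\,d\nu(y)<\infty.
\end{equation}
\end{definition}

For proper $S$ one may replace $\cT$ in $(i)$ by the bounded continuous functions, and, if $0\in S$ and $q=0$, by $L^2(\R^n,V)$ (cf.\ Proposition \ref{p3.2}). Our principal result, Theorem \ref{t4.3}, reads as follows: \\[1mm]
\indent $\bullet$ A proper irreducible set $S$ is invariant for $(F,q)$ if and only if $F$ is of L\'evy--Khintchine type and
\begin{equation} \label{1.5}
\sum_{j=1}^d\varrho_z(W_j^*\vp)+\int\big[h(T(y)^*\vp)-(\vp,T(y)v)\big]\,d\nu(y)+(\vp,Cv+q)\leq0
\end{equation}
for a.e.\ $z\in V$. Here $v$ is the point of $S$ nearest to $z$, $\vp=z-v$, $h$ is the support function of $S$, and $\varrho_z$ is the quadratic form \eqref{2.3}, whose eigenvalues are the generalized radii of curvature of $S$ divided by $|\vp|$. \\[1mm]
\indent $\bullet$ The case of an arbitrary closed convex set reduces to this one (Appendix \ref{sA}). \\[1mm]
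Thus, invariance of a single proper irreducible set forces $F$ to have order at most two, its diffusion to be scalar, and its jumps to be scalar up to a square integrable error. Among the consequences are: \\[1mm]
\indent $\bullet$ The symbols of L\'evy--Khintchine type are precisely those for which $e^{tF(-i\nabla)}$ has norm at most $e^{\omega t}$ in $L^1(\R^n,V)$ for some $\omega$ (Corollary \ref{c4.5}). \\[1mm]
\indent $\bullet$ For cones, \eqref{1.5} can be solved, which gives a parametrization of all generators (Theorem \ref{t5.1}). \\[1mm]
\indent $\bullet$ All four items of Theorem \ref{t1.2} have equivalent counterparts in $L^2(\R^n,\bbC^{m\times m})$ (Theorem \ref{t5.2}). Each of the resulting generators is a bounded perturbation of the generator of a completely positive semigroup (Corollary \ref{c5.3}). The equivalence of $(iii)$ and $(iv)$ persists in infinite dimensions, even with unbounded coefficients (Appendix \ref{sB}).

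\smallskip

Several particular cases have a long history. The orthant corresponds to Markov additive processes \cite{Ci72}, and contraction semigroups of complex measures were studied by Faraut \cite{Fa70}. Holevo \cite{Ho93} obtained a L\'evy--Khintchine formula for convolution semigroups whose values are \emph{completely} positive maps, with bounded $F(\xi)$ and also in infinite dimensions. Related completely positive classical-quantum generators appear in \cite{Ba24}, \cite{OSSW22}. For second-order differential systems, invariant sets go back to Weinberger \cite{We75} and Chueh, Conley, and Smoller \cite{CCS77}. Kresin and Maz'ya found necessary and sufficient conditions for the maximum modulus principle \cite{KM12}, and for invariance of convex bodies under parabolic systems without zeroth-order term \cite{KM14}. The idea that normals must be eigenvectors of the transposed coefficients comes from this line of work; Lemma \ref{l2.2} is a quantitative version of it. Buckdahn, Quincampoix, and R\u{a}\c{s}canu \cite{BQR00} characterized invariance for backward stochastic differential equations by an inequality for $\dist(\,\cdot\,,S)^2$, and Zhu \cite{Zh10} included jumps of finite intensity. In that setting the scalar principal part is present from the outset. We use their device of mollifying the squared distance in Proposition \ref{p4.2}. To the best of our knowledge, the classification for general symbols is new already for the cone of positive semidefinite matrices.

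Section \ref{s2} contains the convex geometry we need. Section \ref{s3} translates invariance into a maximum principle, Section \ref{s4} proves the principal result, and Section \ref{s5} treats cones and matrices. The two appendices deal with arbitrary convex sets and with operator-valued functions.

\smallskip

We close with our notation. Scalar products $(\,\cdot\,,\cdot\,)$ are linear in the second argument, $|\cdot|$ is the Euclidean norm, and $\cL(V)$ is the space of linear maps of $V$, with operator norm $\|\cdot\|$. Scalars are identified with multiples of the identity $I$. The Fourier transform of a finite measure $\mu$ is $\int e^{i(\xi\cdot y)}d\mu(y)$. We fix $\theta\in C_0^\infty(\R^n)$, supported in the open unit ball, with $0\leq\theta\leq1$ and $\theta=1$ near $0$, and put $\theta_r=\theta(\,\cdot\,/r)$. The space $\cD=V+C_0^\infty(\R^n,V)$ consists of the smooth functions that are constant outside a compact set, $C_b$ of the bounded continuous $V$-valued functions, and $C_b^\infty$ of those with bounded derivatives of all orders. For polynomially bounded $F$, Fourier inversion defines $F(-i\nabla)$ on $\cD$. We abbreviate
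\[
\Lambda_Ff=(F(-i\nabla)f)(0).
\]
In connection with \eqref{1.3} we write $D_j=\sigma_j\cdot\nabla$ and choose $\tau_j\in\R^n$ with $\tau_j\cdot\sigma_k=\delta_{j,k}$. The $2$-jet of a function consists of its derivatives of order at most two at $0$. The letter $c$ denotes constants that may change from line to line.

\section{Convex Sets: A Rigidity Estimate} \label{s2}

In this section $S\subseteq V$ is nonempty, closed, and convex. For $\eta\in V$ and $v\in S$ we set
\[
h(\eta)=\sup_{w\in S}(\eta,w),\qquad\beta_v(\eta)=h(\eta)-(\eta,v)\in[0,\infty].
\]
We call $(v,\vp)$ a {\bf normal pair} if $v\in S$ and $\beta_v(\vp)=0$. It is {\bf round} if, in addition, $|\vp|=1$ and $S$ contains the closed ball of radius $r$ centered at $v-r\vp$ for some $r>0$. In this case,
\begin{equation} \label{2.1}
\beta_v(\eta)\geq r\big[|\eta|-(\eta,\vp)\big]\geq(r/2)\big|\eta-|\eta|\vp\big|^2,\quad|\eta|\leq1.
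\end{equation}
Let $\cR$ be the set of vectors $\vp$ occurring in round pairs.

\begin{lemma} \label{l2.1}
Let $S$ be proper. Then $S=\{z\,|\,(\vp,z)\leq h(\vp),\ \vp\in\cR\}$, and $\cR$ spans $V$. Moreover, the functionals $Z\mapsto(\vp,Z(v-w))$, with $(v,\vp)$ a normal pair and $w\in S$, span the dual of $\cL(V)$.
\end{lemma}
\begin{proof}
A boundary point nearest to an interior point belongs to a round pair, so such points are dense in $\partial S$. Let $z\notin S$, let $v_0$ be an interior point, and let $v\in\partial S$ lie on the segment from $v_0$ to $z$. There are round pairs $(v_k,\vp_k)$ converging to a normal pair $(v,\vp)$. Since $(\vp,v-v_0)>0$, also $(\vp,z-v)>0$, and hence $(\vp_k,z)>h(\vp_k)$ for large $k$. This proves the first assertion. The second follows since $S$ contains no line, and the third since $v-S$ spans $V$ for every $v$.
\end{proof}

The next estimate is the source of \eqref{1.4}.

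\begin{lemma} \label{l2.2}
Let $S$ be proper and irreducible. There are finitely many round pairs $(v_k,\vp_k)$ with the following properties: \\[1mm]
$(i)$ If $Z\in\cL(V)$ and $Z^*\vp_k\in\R\vp_k$ for all $k$, then $Z\in\R I$. \\[1mm]
$(ii)$ For all $Z\in\cL(V)$ with $\|Z\|=1$,
\begin{equation} \label{2.2}
\|Z-I\|^2\leq c\sum_k\beta_{v_k}(Z^*\vp_k).
\end{equation}
\end{lemma}
\begin{proof}
Suppose every $\vp\in\cR$ is an eigenvector of $Z^*$. Since $\cR$ spans $V$, the map $Z$ is diagonalizable, say with eigenspaces $V_a$. Each $\vp\in\cR$ annihilates all $V_a$ but one, so each inequality in Lemma \ref{l2.1} involves only one component of $z\in\bigoplus_aV_a$. By irreducibility there is only one eigenspace, that is, $Z\in\R I$. The conditions $Z^*\vp\in\R\vp$ are linear in $Z$, so a nonempty finite subfamily of them suffices. This proves $(i)$.

Let $\|Z\|=1$ and $\delta=\max_k\big|Z^*\vp_k-|Z^*\vp_k|\vp_k\big|$. By $(i)$, the seminorm $Z\mapsto\max_k\dist(Z^*\vp_k,\R\vp_k)$ has kernel $\R I$. Hence $\|Z-\lambda I\|\leq c\delta$ for some $\lambda\in\R$. It follows that $\big||\lambda|-1\big|\leq c\delta$ and $\big|\lambda-|Z^*\vp_1|\big|\leq c\delta$, in particular, $\lambda\geq-c\delta$. Thus $\|Z-I\|\leq c\delta$, and \eqref{2.1} yields \eqref{2.2}.
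\end{proof}

Next, let $\pi\colon V\to S$ be the nearest point map and $\Psi=\frac12\dist(\,\cdot\,,S)^2$. We recall from \cite{Mo65} that $\Psi$ is convex and of class $C^1$, that $\nabla\Psi(z)=z-\pi(z)$ is $1$-Lipschitz, and that the Legendre transform of $\Psi$ is $h+\frac12|\cdot|^2$. By Rademacher's theorem, the set $\Omega_S$ of points where $\pi$ is differentiable has full measure. For $z\in\Omega_S$ we always write
\[
v=\pi(z),\quad\vp=z-v,\quad P=\pi'(z),\quad H=I-P.
\]
Then $(v,\vp)$ is a normal pair, and $H$, being the Hessian of $\Psi$ at $z$, is symmetric with $0\leq H\leq I$. If $Pe_k=p_ke_k$ in an orthonormal basis, we define
\begin{equation} \label{2.3}
\varrho_z(\eta)=\sum_k\frac{p_k}{1-p_k}(e_k,\eta)^2\in[0,\infty],\quad\eta\in V,
\end{equation}
with $1/0=\infty$ and $\infty\cdot0=0$. If $\vp\neq0$ and $\partial S$ is smooth near $v$, a principal direction with radius of curvature $r_k$ has $p_k/(1-p_k)=r_k/|\vp|$.

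\begin{lemma} \label{l2.3}
Let $z\in\Omega_S$ and $\eta\in V$. Then, with suprema over $w\in V$,
\begin{align}
\varrho_z(\eta)&=\sup\big[2(\eta,Pw)-(w,PHw)\big], \label{2.4} \\
\varrho_z(\eta)+|\eta|^2&=\sup\big[2(\eta,w)-(w,Hw)\big], \label{2.5} \\
\beta_v(\eta)+\tfrac12|\eta-\vp|^2&=\sup\big[(\eta,w)-\Psi(z+w)+\Psi(z)\big]. \label{2.6}
\end{align}
Moreover, $P\vp=0$ and
\begin{equation} \label{2.7}
(\vp,\pi(z+w)-v)=-\tfrac12(w,PHw)+o(|w|^2),\quad w\to0.
\end{equation}
\end{lemma}
\begin{proof}
One obtains \eqref{2.4} and \eqref{2.5} by maximizing in each coordinate $(e_k,w)$. The right-hand side of \eqref{2.6} equals $h(\eta)+\frac12|\eta|^2-(\eta,v+\vp)+\frac12|\vp|^2$, which is the left-hand side. Finally, $\Delta=\pi(z+w)-v$ satisfies $\Delta=Pw+o(|w|)$, so
\[
\Psi(z+w)=\tfrac12|\vp+w-\Delta|^2=\Psi(z)+(\vp,w)-(\vp,\Delta)+\tfrac12|Hw|^2+o(|w|^2).
\]
Comparison with $\Psi(z+w)=\Psi(z)+(\vp,w)+\frac12(w,Hw)+o(|w|^2)$ gives \eqref{2.7}, whose first-order part is $P\vp=0$.
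\end{proof}

\begin{lemma} \label{l2.4}
Let $\mu$ be a nonnegative Radon measure on an open set $O\subseteq\R^n$, let $\eta\colon O\to V$ be bounded and measurable, and let $v\in S$. Then
\[
\int\beta_v(\eta(y))\,d\mu(y)=\sup\bigg\{\int(\eta,g)\,d\mu\,\bigg|\,g\in C_0^\infty(O,V),\ v+g\text{ is $S$-valued}\bigg\}.
\]
\end{lemma}
\begin{proof}
The inequality $\geq$ is clear. Let $w_1=v,w_2,\dots$ be dense in $S$. The left-hand side is the increasing limit of $\int\max_{k\leq N}(\eta,w_k-v)\,d\mu=\sum_{k\leq N}\int_{E_k}(\eta,w_k-v)\,d\mu$, with suitable disjoint Borel sets $E_k$. Approximate the $E_k$ from inside by compact sets, and the characteristic functions of these by smooth functions $0\leq g_k\leq1$ with disjoint compact supports. Then take $g=\sum_kg_k(w_k-v)$.
\end{proof}

\section{Preliminaries on Invariance and the Maximum Principle} \label{s3}

The following notion plays the part of conditional positive semidefiniteness.

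\begin{definition} \label{d3.1}
Let $\Lambda$ be a linear map from $\cT$, $\cD$, or $C_b^\infty$ to $V$, and let $q\in V$. Then $(\Lambda,q)$ satisfies the {\bf maximum principle} for $S$ on that space if $(\vp,\Lambda f+q)\leq0$ whenever $f$ is $S$-valued and $(f(0),\vp)$ is a normal pair.
\end{definition}

Suppose this is the case. Fix a normal pair $(v,\vp)$ and $w\in S$, and put
\begin{equation} \label{3.1}
\lambda(g)=(\vp,\Lambda(g(v-w))),\qquad\kappa=-(\vp,\Lambda v+q)\geq0,
\end{equation}
for scalar functions $g$ of the class in question. Testing with $v+g(w-v)$, $0\leq g\leq1$, shows that
\begin{equation} \label{3.2}
\lambda(g)\geq-\kappa\|g\|_\infty\ \text{ if $g\geq0$ and $g(0)=0$.}
\end{equation}

We will use Bochner's criterion \cite[Theorem 1.9.1]{Ru62}: a continuous function $\psi$ is the Fourier transform of a finite measure if $\big|\sum_kc_k\psi(\xi_k)\big|\leq c\sup_x\big|\sum_kc_ke^{i(\xi_k\cdot x)}\big|$ for all finite sums. We also note that every $S$-valued $f\in C_b$ is the locally uniform limit of a bounded sequence of $S$-valued elements of $\cT$. To see this, periodize $v_0+\theta_r(f-v_0)$, where $v_0\in S$, and take Fej\'er means.

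\begin{proposition} \label{p3.2}
Let $S$ be proper, $F$ a symbol, and $q\in V$. Then items $(i)$--$(iii)$ are equivalent: \\[1mm]
$(i)$ $S$ is invariant for $(F,q)$. \\[1mm]
$(ii)$ For each $t>0$, $e^{tF}$ is the Fourier transform of a finite $\cL(V)$-valued measure $\mu_t$, and with $(e^{tF(-i\nabla)}f)(x)=\int d\mu_t(y)f(x+y)$, the map $U_t$ preserves the $S$-valued functions in $C_b$. \\[1mm]
$(iii)$ $(\Lambda_F,q)$ satisfies the maximum principle on $\cT$. \\[1mm]
If $0\in S$ and $q=0$, they are also equivalent to: \\[1mm]
$(iv)$ For each $t>0$, $e^{tF(-i\nabla)}$ is bounded in $L^2(\R^n,V)$ and preserves the $S$-valued functions in this space. \\[1mm]
If $(i)$ holds, then $F(\xi)=O(1+|\xi|^2)$ and
\begin{equation} \label{3.3}
\lim_{t\downarrow0}t^{-1}[(U_tf)(0)-f(0)]=\Lambda_Ff+q,\quad f\in\cD,
\end{equation}
so that $(\Lambda_F,q)$ satisfies the maximum principle on $\cD$.
\end{proposition}
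\begin{proof}
Differentiation at $t=0$ shows that $(i)$ implies $(iii)$. Assume $(iii)$, let $p\in\cT$ be $S$-valued, and fix an interior point $v_0$ of $S$. Let $\cT_0\subset\cT$ be the finite-dimensional space determined by the frequencies of $p$ together with $0$, and let $G$ be the closure of the group of translations in $\cL(\cT_0)$. This is a compact group which commutes with $F(-i\nabla)$ and fixes the constants. For $0<\eps<1$, solve
\[
u'=F(-i\nabla)u+q+\eps(v_0-u),\quad u(0)=(1-\eps)p+\eps v_0,
\]
in $\cT_0$. The compact set $\{(gu(t))(0)\,|\,g\in G\}$ contains the range of every $gu(t)$, and at $t=0$ it lies in the interior of $S$. Suppose it first meets $\partial S$ at time $t_0$, at the point $v=(gu(t_0))(0)$, and let $(v,\vp)$ be a normal pair with $\vp\neq0$. Then
\[
0\leq\frac{d}{dt}\big(\vp,(gu(t))(0)\big)\Big|_{t=t_0}=(\vp,\Lambda_F(gu(t_0))+q)+\eps(\vp,v_0-v)<0,
\]
a contradiction. Letting $\eps\downarrow0$ proves $(i)$.

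Assume $(i)$, and let $S$ contain the closed ball of radius $r$ about $v_0$. If $p\in\cT$ and $\|p\|_\infty\leq r$, then $U_t(v_0\pm p)$ is $S$-valued, and so
\[
\big|\big(\vp,(e^{tF(-i\nabla)}p)(0)\big)\big|\leq h(\vp)-(\vp,U_tv_0),\quad\vp\in\cR.
\]
Since $\cR$ spans $V$, Bochner's criterion provides $\mu_t$, and $(ii)$ follows by the approximation noted above. The same bound shows that
\begin{equation} \label{3.4}
\sup\big\{\|e^{tF(\xi)}\|\,\big|\,0\leq t\leq1,\ \xi\in\R^n\big\}<\infty.
\end{equation}
Clearly $(ii)$ implies $(i)$.

Let $0\in S$ and $q=0$. Truncation and mollification show that the $S$-valued functions in $C_0^\infty$ are dense among those in $L^2$, so $(ii)$ implies $(iv)$. If $(iv)$ holds, then $e^{tF}$ is bounded and continuous. Hence $e^{tF(-i\nabla)}(\theta_rp)\to e^{tF(-i\nabla)}p$ pointwise as $r\to\infty$ for $p\in\cT$, and $(i)$ follows.

It remains to derive the last assertions from $(i)$. Let $k\in\mathbb N$, $s=\xi\cdot x$, and $\zeta\in\bbC$, $|\zeta|=1$. Since $e^{iks}-1-k(e^{is}-1)=(e^{is}-1)\sum_{l=0}^{k-1}(e^{ils}-1)$ has modulus at most $k^2(1-\cos s)$, the function
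\[
g(x)=k^2(1-\cos s)-\Re\big(\zeta\big[e^{iks}-1-k(e^{is}-1)\big]\big)
\]
satisfies $0\leq g\leq4k^2$ and $g(0)=0$. By \eqref{3.2}, $\psi(\xi)=(\vp,F(\xi)(v-w))$ obeys
\[
|\psi(k\xi)-\psi(0)-k(\psi(\xi)-\psi(0))|\leq k^2[4\kappa+\psi(0)-\Re\psi(\xi)].
\]
Using this for $|\xi|\leq1$, together with Lemma \ref{l2.1}, gives $F(\xi)=O(1+|\xi|^2)$. By \eqref{3.4}, $\|e^{tF(\xi)}-I\|\leq ct(1+|\xi|^2)$ for $t\leq1$, and dominated convergence yields \eqref{3.3}.
\end{proof}

For $\kappa=0$ the next lemma is due to Courr\`ege \cite{Co65} (see also \cite[Sect.~4.5]{Ja01}).

\begin{lemma} \label{l3.3}
Let $\lambda$ be a linear functional on $\R+C_0^\infty(\R^n,\R)$ satisfying \eqref{3.2} and $\lim_{r\to\infty}\lambda(\theta_r)=\lambda(1)$. Then there is a difference $\mu$ of two L\'evy measures such that
\[
\lambda(g)-\int\big[g(y)-g(0)-\chi(y)(y\cdot\nabla)g(0)\big]\,d\mu(y)
\]
depends only on the $2$-jet of $g$.
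\end{lemma}
\begin{proof}
Let $\cQ=\{k\in C_0^\infty\,|\,k\geq0,\ k(0)=0\}$. The functional
\[
g\mapsto\inf_{k\in\cQ}\big[\kappa\|g+k\|_\infty+\lambda(k)\big]
\]
on $C_0^\infty$ is sublinear and, by \eqref{3.2}, bounded in modulus by $\kappa\|g\|_\infty$. By the Hahn--Banach theorem it dominates a linear functional $\ell$. Then $\ell$ is a signed measure of norm at most $\kappa$, and $\lambda_1=\lambda+\ell$ is nonnegative on $\cQ$. In particular, on $\R^n\backslash\{0\}$ the functional $\lambda_1$ is a nonnegative Radon measure $\mu_1$.

With $k_0(y)=|y|^2\theta(y)$ one has $\int(1-\theta_\eps)k_0\,d\mu_1\leq\lambda_1(k_0)$. If $g\in C_0^\infty$ and $0\leq g\leq1-\theta$, then \eqref{3.2}, applied to $1-\theta-g$, gives $\int g\,d\mu_1\leq\lambda(1-\theta)+2\kappa$. Thus $\mu_1$ is a L\'evy measure. Let $\mu=\mu_1-\ell$ on $\R^n\backslash\{0\}$.

If $g\in C_0^\infty$ has vanishing $2$-jet, then $|\theta_\eps g|\leq c\eps k_0$ for small $\eps$. Hence $\lambda_1(\theta_\eps g)\to0$, and $\lambda(g)=\int g\,d\mu$. This identity extends to $g=1-\theta$ by letting $r\to\infty$ in $\theta_r-\theta$. It therefore holds for all $g$ with vanishing $2$-jet.
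\end{proof}

Next we consider maps of the form
\begin{equation} \label{3.5}
\Lambda f=\Lambda_0f+\int\big[T(y)(f(y)-f(0))-\chi(y)(y\cdot\nabla)f(0)\big]\,d\nu(y),\quad f\in C_b^\infty,
\end{equation}
where $\Lambda_0f$ is a linear function of the $2$-jet of $f$, and $T,\nu$ are as in Definition \ref{d1.3}\,$(iii)$. The integral converges by \eqref{1.4} and the Cauchy--Schwarz inequality. If $F$ is given by \eqref{1.3}, then $\Lambda_F$ has this form on $\cT$ and on $\cD$, with
\[
\Lambda_0f=Cf(0)+(b\cdot\nabla)f(0)+\sum_j\big[D_j^2f(0)+2W_jD_jf(0)\big].
\]

\begin{lemma} \label{l3.4}
Let $S$ be closed and convex, $(v,\vp)$ a normal pair, $\gamma\in\R$, and $\Lambda$ as in \eqref{3.5}. Then items $(i)$--$(iii)$ are equivalent: \\[1mm]
$(i)$ $(\vp,\Lambda f)\leq\gamma$ for all $S$-valued $f\in\cD$ with $f(0)=v$. \\[1mm]
$(ii)$ For all smooth $S$-valued $f$ defined near $0$ with $f(0)=v$,
\begin{equation} \label{3.6}
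(\vp,\Lambda_0f)+\int\beta_v(T(y)^*\vp)\,d\nu(y)\leq\gamma.
\end{equation}
$(iii)$ $(\vp,\Lambda f)\leq\gamma$ for all $S$-valued $f\in C_b^\infty$ with $f(0)=v$.
\end{lemma}
\begin{proof}
For all these $f$, the function $(\vp,f(\cdot))$ has a maximum at $0$, so its gradient vanishes there. Hence, for $f$ as in $(iii)$,
\[
(\vp,\Lambda f)=(\vp,\Lambda_0f)+\int(T(y)^*\vp,f(y)-v)\,d\nu(y).
\]
So $(ii)$ implies $(iii)$, which implies $(i)$. Assume $(i)$, let $f$ be as in $(ii)$, and let $g$ be as in Lemma \ref{l2.4} with $O=\R^n\backslash\{0\}$. For small $\eps$ one can apply $(i)$ to $v+\theta_\eps(f-v)+g$. Near $0$,
\[
|(T(y)^*\vp,f(y)-v)|\leq c\big[|y|^2+|y|\,\|T(y)-I\|\big],
\]
which is $\nu$-integrable there. Letting $\eps\downarrow0$ gives $(\vp,\Lambda_0f)+\int(T^*\vp,g)\,d\nu\leq\gamma$, and Lemma \ref{l2.4} yields \eqref{3.6}.
\end{proof}

\section{The L\'evy--Khintchine Formula Associated With a Convex Set} \label{s4}

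The proof of our principal result has two parts. First we show that the maximum principle forces \eqref{1.3}. Then we decide which symbols of that form leave $S$ invariant.

\begin{theorem} \label{t4.1}
Let $S$ be proper and irreducible, $q\in V$, and let $\Lambda\colon\cD\to V$ be linear with
\begin{equation} \label{4.1}
\lim_{r\to\infty}\Lambda(\theta_rw)=\Lambda w,\quad w\in V.
\end{equation}
If $(\Lambda,q)$ satisfies the maximum principle on $\cD$, then $\Lambda=\Lambda_F$ for a symbol $F$ of L\'evy--Khintchine type with $\|T(y)\|=1$ for all $y$.
\end{theorem}
\begin{proof}
Lemma \ref{l3.3} applies to each functional \eqref{3.1}. By Lemma \ref{l2.1}, every matrix entry of $\Lambda$ is a linear combination of these. Consequently,
\begin{align*}
\Lambda f&=\sum_{j,k=1}^nA_{j,k}\partial_j\partial_kf(0)+\sum_{j=1}^nB_j\partial_jf(0)+Cf(0) \\
&\quad+\int dN(y)\big[f(y)-f(0)-\chi(y)(y\cdot\nabla)f(0)\big],
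\end{align*}
with $A_{j,k}=A_{k,j},B_j,C\in\cL(V)$, and an $\cL(V)$-valued Radon measure $N$ on $\R^n\backslash\{0\}$ whose variation $\nu$ is a L\'evy measure. Write $dN=T\,d\nu$ with $\|T(y)\|=1$.

{\it The second-order term.} Put $A(\xi)=\sum A_{j,k}\xi_j\xi_k$. By \eqref{3.2}, for every normal pair $(v,\vp)$ and all $w\in S$,
\[
2(\vp,A(\xi)(v-w))=\lim_{\eps\downarrow0}\lambda\big((\xi\cdot y)^2\theta_\eps(y)\big)\geq0.
\]
Thus $\beta_v(A(\xi)^*\vp)=0$, and \eqref{2.2} gives $A(\xi)=\|A(\xi)\|I$. So $A$ is a nonnegative scalar quadratic form. Choose any linearly independent $\sigma_1,\dots,\sigma_d$ with $A(\xi)=\sum_j(\sigma_j\cdot\xi)^2$.

{\it The jumps.} Apply the maximum principle to $v+g$, with $g$ as in Lemma \ref{l2.4} and $O=\R^n\backslash\{0\}$. This yields
\[
\int\beta_v(T(y)^*\vp)\,d\nu(y)\leq-(\vp,Cv+q)<\infty
\]
for every normal pair, and \eqref{1.4} follows from \eqref{2.2}. In particular, $\int\chi(y)y_j(T(y)-I)\,d\nu(y)$ converges absolutely. After subtracting this integral from $B_j$, the map $\Lambda$ takes the form \eqref{3.5}.

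{\it The first-order term.} Put $B(\xi)=\sum B_j\xi_j$, with the new $B_j$, and suppose that $A(\xi)=0$. Let $(v_k,\vp_k)$ be one of the pairs in Lemma \ref{l2.2}, and let $w\perp\vp_k$. The ball touching $\partial S$ at $v_k$ contains a smooth curve $\Gamma$ with $\Gamma(0)=v_k$, $\Gamma'(0)=w$. Lemma \ref{l3.4}, applied to $f(x)=\Gamma(\xi\cdot x)$, gives
\[
(\vp_k,B(\xi)w)\leq-(\vp_k,Cv_k+q).
\]
As $w\perp\vp_k$ was arbitrary, $B(\xi)^*\vp_k\in\R\vp_k$, and so $B(\xi)\in\R I$. Hence there is $b\in\R^n$ such that $B(\xi)-(b\cdot\xi)I$ vanishes whenever all $\sigma_j\cdot\xi$ vanish. This difference therefore equals $2\sum_j(\sigma_j\cdot\xi)W_j$ with suitable $W_j\in\cL(V)$.
\end{proof}

For $F$ as in \eqref{1.3} and $z\in\Omega_S$ we introduce
\begin{align*}
\cE_F(z)&=\sum_j\varrho_z(W_j^*\vp)+\int\beta_v(T(y)^*\vp)\,d\nu(y)+(\vp,Cv), \\
\omega_F&=\|C\|+\sum_j\|W_j\|^2+\frac12\int\|T(y)-I\|^2\,d\nu(y),
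\end{align*}
so that \eqref{1.5} reads $\cE_F(z)+(\vp,q)\leq0$.

\begin{proposition} \label{p4.2}
Let $F$ be given by \eqref{1.3}, \eqref{1.4}, let $q\in V$, and let $S$ be proper. \\[1mm]
$(i)$ If \eqref{1.5} holds for a.e.\ $z$, then $S$ is invariant for $(F,q)$. \\[1mm]
$(ii)$ $\|e^{tF(-i\nabla)}f\|_\infty\leq e^{\omega_Ft}\|f\|_\infty$ for $f\in C_b$, $t>0$. \\[1mm]
$(iii)$ If $S$ is invariant for $(F,q)$, then \eqref{1.5} holds for every $z\in\Omega_S$.
\end{proposition}
\begin{proof}
$(i)$ Fix $w_1,\dots,w_d\in V$ and a measurable function $w$ with $|w(y)|\leq c\min(1,|y|)$. We use \eqref{2.5} with $\eta=W_j^*\vp$, \eqref{2.6} with $\eta=T(y)^*\vp$, and $Cz=Cv+C\vp$. Since $\vp=\nabla\Psi(z)$ and $|\vp|^2=2\Psi(z)$, inequality \eqref{1.5} implies, for a.e.\ $z$,
\begin{align} \label{4.2}
\begin{split}
&\bigg(\nabla\Psi(z),\,Cz+q+2\sum_jW_jw_j+\int(T-I)w\,d\nu\bigg)\leq2\omega_F\Psi(z) \\
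&\quad+\sum_j(w_j,\Psi''(z)w_j)+\int\big[\Psi(z+w)-\Psi(z)-(\nabla\Psi(z),w)\big]\,d\nu.
\end{split}
\end{align}
Let $\Psi_\eps$ be the convolution of $\Psi$ with a mollifier supported in the ball of radius $\eps$. Since $\nabla\Psi$ is Lipschitz, $\Psi_\eps''$ is the mollification of $\Psi''$. Hence \eqref{4.2} holds for $\Psi_\eps$ at \emph{every} $z$, up to an error of at most $\eps\|C\|(|\nabla\Psi(z)|+\eps)$ caused by the term $Cz$.

Given $f\in\cT$ and $x\in\R^n$, we may therefore take $z=f(x)$, $w_j=D_jf(x)$, and $w(y)=f(x+y)-f(x)$. Let $L_0$ be the scalar operator obtained from $F(-i\nabla)$ by putting $C=W_j=0$ and $T=I$. By the chain rule, the second line of \eqref{4.2} becomes $L_0(\Psi_\eps\circ f)-(\nabla\Psi_\eps(f),L_0f)$. Thus, uniformly on $\R^n$,
\[
(\nabla\Psi_\eps(f),F(-i\nabla)f+q)\leq L_0(\Psi_\eps\circ f)+2\omega_F\Psi_\eps(f)+O(\eps).
\]
The function $\Psi_\eps\circ f$ and its derivatives are almost periodic. The mean value $M$ on almost periodic functions is translation invariant and continuous in the supremum norm, so it annihilates $L_0(\Psi_\eps\circ f)$. Taking means and letting $\eps\downarrow0$, with $f=U_tp$, one obtains
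\[
\frac{d}{dt}M(\Psi\circ U_tp)\leq2\omega_FM(\Psi\circ U_tp),\quad p\in\cT.
\]
If $p$ is $S$-valued, then $M(\Psi\circ U_tp)=0$ for all $t\geq0$. A nonnegative almost periodic function with mean zero vanishes, so $U_tp$ is $S$-valued.

$(ii)$ For the closed unit ball and $|z|>1$ one has $v=\vp/|\vp|$, and $|z|P$ is the orthogonal projection onto $v^\perp$. Hence
\begin{equation} \label{4.3}
\varrho_z(\eta)=\frac{|\eta|^2-(\eta,v)^2}{|\vp|},\qquad\beta_v(\eta)=|\eta|-(\eta,v)\leq\frac{|\eta-\vp|^2}{2|\vp|}.
\end{equation}
It follows that $\cE_F(z)\leq\omega_F(\vp,v)$, which is trivially true for $|z|<1$ as well. By $(i)$, the ball is invariant for $(F-\omega_F,0)$, and Proposition \ref{p3.2} applies.

$(iii)$ Let $z\in\Omega_S$; we may assume $\vp\neq0$. As $S$ need not contain suitable smooth curves through $v$, we work in the sets $S_s=\{z'\,|\,\dist(z',S)\leq s|\vp|\}$, $s>0$, for which $(v+s\vp,\vp)$ is a normal pair. Let $f\in\cD$ be $S_s$-valued with $f(0)=v+s\vp$. Decomposing $f=\pi\circ f+(f-\pi\circ f)$, one infers from Proposition \ref{p3.2} and $(ii)$ that
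\[
(\vp,(U_tf)(0))\leq h(\vp)+e^{\omega_Ft}s|\vp|^2,
\]
with equality at $t=0$. By \eqref{3.3},
\begin{equation} \label{4.4}
(\vp,\Lambda_Ff+q)\leq\omega_Fs|\vp|^2.
\end{equation}
Now fix $w_1,\dots,w_d\in V$ and $\delta>0$, put $w(x)=\sum_j(\tau_j\cdot x)w_j$, and define
\[
g(x)=v+Pw(x)-\big[\tfrac12(w(x),PHw(x))+\delta|x|^2\big]|\vp|^{-2}\vp.
\]
By Lemma \ref{l2.3}, the difference $e(x)=g(x)-\pi(z+w(x))$ satisfies $e(x)=o(|x|)$ and $(\vp,e(x))=-\delta|x|^2+o(|x|^2)$. Therefore
\[
|s\vp+e(x)|^2=s^2|\vp|^2-2s\delta|x|^2+o(|x|^2),
\]
and $g+s\vp$ is $S_s$-valued near $0$. We apply Lemma \ref{l3.4} to $S_s$ and this function, using \eqref{4.4}. Since $S+s\vp\subseteq S_s$, the function $\beta_{v+s\vp}$ of $S_s$ dominates the function $\beta_v$ of $S$. The result is
\begin{align*}
&\sum_j\big[2(W_j^*\vp,Pw_j)-(w_j,PHw_j)-2\delta|\sigma_j|^2\big] \\
&\quad+\int\beta_v(T(y)^*\vp)\,d\nu(y)+(\vp,C(v+s\vp)+q)\leq\omega_Fs|\vp|^2.
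\end{align*}
Let $s,\delta\downarrow0$ and take the supremum over the $w_j$. By \eqref{2.4}, this gives \eqref{1.5}.
\end{proof}

We can now state and prove the principal result of this paper.

\begin{theorem} \label{t4.3}
Let $S$ be proper and irreducible, $F$ a symbol, and $q\in V$. Then items $(i)$--$(iv)$ are equivalent: \\[1mm]
$(i)$ $S$ is invariant for $(F,q)$. \\[1mm]
$(ii)$ $(\Lambda_F,q)$ satisfies the maximum principle on $\cT$. \\[1mm]
$(iii)$ $F$ is polynomially bounded and $(\Lambda_F,q)$ satisfies the maximum principle on $\cD$. \\[1mm]
$(iv)$ $F$ is of L\'evy--Khintchine type and \eqref{1.5} holds for a.e.\ $z\in V$. \\[1mm]
In this case \eqref{1.5} holds for all $z\in\Omega_S$, and one can arrange that $\|T(y)\|=1$.
\end{theorem}
\begin{proof}
By Proposition \ref{p3.2}, $(i)$ and $(ii)$ are equivalent and imply $(iii)$. Assume $(iii)$. Continuity of $F$ at $0$ gives \eqref{4.1} for $\Lambda_F$. Since $\Lambda_F$ determines $F$, Theorem \ref{t4.1} shows that $F$ is of L\'evy--Khintchine type with $\|T(y)\|=1$. Lemma \ref{l3.4} extends the maximum principle to $C_b^\infty\supset\cT$. Thus $(ii)$ and $(i)$ hold, and Proposition \ref{p4.2}\,$(iii)$ yields \eqref{1.5} on $\Omega_S$. Finally, $(iv)$ implies $(i)$ by Proposition \ref{p4.2}\,$(i)$.
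\end{proof}

\begin{remark} \label{r4.4}
Theorem \ref{t4.1} concerns a single point, so Courr\`ege's theorem \cite{Co65} on variable coefficients extends as well. Let $L$ map $\cD$ linearly to $V$-valued functions on $\R^n$, and suppose that each map $f\mapsto(L(f(\,\cdot-x)))(x)$ satisfies \eqref{4.1}. By Theorems \ref{t4.1} and \ref{t4.3}, $L$ obeys the maximum principle for a proper irreducible $S$ at every point if and only if $(Lf)(x)=(F_x(-i\nabla)f)(x)$, with each $F_x$ as in Theorem \ref{t4.3}\,$(iv)$ for $q=0$. We make no claim that such an $L$ generates a semigroup. \hfill$\diamond$
\end{remark}

\begin{corollary} \label{c4.5}
A symbol $F$ is of L\'evy--Khintchine type if and only if there is $\omega\in\R$ such that $e^{tF(-i\nabla)}$ has norm at most $e^{\omega t}$ in $L^1(\R^n,V)$ for all $t>0$. In this case its norm in $L^p(\R^n,V)$ is at most $e^{\omega_Ft}$ for all $1\leq p\leq\infty$. In particular, these bounds hold as soon as one proper irreducible set is invariant.
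\end{corollary}
\begin{proof}
If $F$ is of L\'evy--Khintchine type, so are $F(\cdot)^*$ and the symbol $F\oplus F$ on $V\oplus V\simeq V_\bbC$, with the same constant $\omega_F$. The bounds thus follow from Proposition \ref{p4.2}\,$(ii)$ by duality and interpolation. Conversely, $L^1$-multipliers are Fourier transforms of finite measures (cf.\ \cite[Sect.~4]{GP17}), and by duality the $L^1$-bound makes the unit ball invariant for $(F^*-\omega,0)$. The ball is irreducible because its boundary contains no segment, so Theorem \ref{t4.3} applies.
\end{proof}

\begin{example} \label{e4.6} ${}$ \\
$(i)$ The operators $e^{tF(-i\nabla)}$, $t>0$, are contractions in the supremum norm if and only if $F$ is of L\'evy--Khintchine type and, for all unit vectors $v$,
\[
\sum_j\big[|W_j^*v|^2-(v,W_jv)^2\big]+\int\big[|T(y)^*v|-(v,T(y)v)\big]\,d\nu(y)+(v,Cv)\leq0.
\]
$(ii)$ If a proper irreducible polyhedron is invariant, then $F$ is the sum of a scalar function \eqref{1.1} and the Fourier transform of a finite $\cL(V)$-valued measure. \\[1mm]
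$(iii)$ Let $0<\gamma<\alpha<2$ and $Z\in\cL(V)\backslash\R I$. Then $F(\xi)=-|\xi|^\alpha I+|\xi|^\gamma Z$ satisfies the conditions of Corollary \ref{c4.5} if and only if $2\gamma<\alpha$. So $(ii)$ fails for the ball.
\end{example}
\begin{proof}
Item $(i)$ follows from \eqref{4.3}. In $(ii)$, $S$ coincides with a half-space near each point $v_k$ of Lemma \ref{l2.2}. For $z=v_k+\vp_k$, the form $\varrho_z$ is therefore finite only on $\R\vp_k$, so the $W_j$ are scalar. Moreover, $\beta_{v_k}(\eta)\geq c\big|\eta-|\eta|\vp_k\big|$ with $c>0$. Hence \eqref{2.2} holds without the square, and $T-I$ is integrable. In $(iii)$, $T\,d\nu=\big[c_\alpha|y|^{-n-\alpha}I-c_\gamma|y|^{-n-\gamma}Z\big]\,d^ny$ with $c_\alpha,c_\gamma>0$. If $\|T(y)\|=1$, then $\|T(y)-I\|$ is comparable to $|y|^{\alpha-\gamma}$ near $0$, and \eqref{1.4} means $2(\alpha-\gamma)>\alpha$.
\end{proof}

\section{Cones and Positivity Preserving Semigroups on Matrix-Valued Functions} \label{s5}

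Let $K\subset V$ be a cone which is proper and irreducible, with polar cone $K^\circ=\{\eta\,|\,(\eta,w)\leq0,\ w\in K\}$. Then $\beta_v(\eta)=-(\eta,v)$ for $\eta\in K^\circ$, and $\beta_v(\eta)=\infty$ otherwise. A map $Z\in\cL(V)$ is {\bf cross-positive} if $(\vp,Zv)\leq0$ for all normal pairs. This is equivalent to $e^{tZ}K\subseteq K$, $t>0$ (see \cite{SV70}, or apply Proposition \ref{p3.2} to a constant symbol). Consequently,
\[
\fg=\{Z\in\cL(V)\,|\,(\vp,Zv)=0\text{ for all normal pairs }(v,\vp)\}
\]
is the Lie algebra of the group of linear automorphisms of $K$. We fix any linear projection $\Pi$ of $\cL(V)$ onto $\fg$.

\begin{theorem} \label{t5.1}
Let $F$ be a symbol. Then $K$ is invariant for $(F,0)$ if and only if
\begin{align} \label{5.1}
\begin{split}
F(\xi)&=C_0+i(b\cdot\xi)+\sum_{j=1}^d\big[i(\sigma_j\cdot\xi)+W_j\big]^2 \\
&\quad+\int\big[e^{i(\xi\cdot y)}T(y)-\Pi T(y)-i\chi(y)(\xi\cdot y)\big]\,d\nu(y),
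\end{split}
\end{align}
where $C_0$ is cross-positive, $b\in\R^n$, the $\sigma_j\in\R^n$ are linearly independent, $W_j\in\fg$, $\nu$ is a L\'evy measure, and $T$ is measurable with
\begin{equation} \label{5.2}
T(y)K\subseteq K,\quad\|T(y)\|=1,\quad\int\|T(y)-\Pi T(y)\|\,d\nu(y)<\infty.
\end{equation}
Moreover, \eqref{5.2} implies \eqref{1.4}.
\end{theorem}
\begin{proof}
Let $K$ be invariant. By Theorem \ref{t4.3} and Lemma \ref{l3.4}, $F$ has the form \eqref{1.3} with $\|T(y)\|=1$, and \eqref{3.6} holds with $\gamma=0$ for all normal pairs. Taking $v=0$ and $\vp$ in a countable dense subset of $K^\circ$ shows that $T(y)K\subseteq K$ for $\nu$-a.e.\ $y$; on the exceptional set we put $T(y)=I$. Next, by \eqref{3.6}, $(\vp,T(\cdot)v)$ is integrable for every normal pair. The functionals $Z\mapsto(\vp,Zv)$ span the annihilator of $\fg$, so $T-\Pi T$ is integrable. Thus \eqref{1.3} turns into \eqref{5.1} with
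\begin{equation} \label{5.3}
C_0=C-\sum_jW_j^2-\int(T-\Pi T)\,d\nu.
\end{equation}
Since $\beta_v(T^*\vp)=-(\vp,(T-\Pi T)v)$, inequality \eqref{3.6} becomes
\begin{equation} \label{5.4}
(\vp,C_0v)+\sum_j\frac{d^2}{ds^2}\big(\vp,e^{sW_j}f(s\sigma_j)\big)\Big|_{s=0}\leq0.
\end{equation}
The choice $f(x)=e^{r(\tau_j\cdot x)}v$ shows that $r(\vp,W_jv)$ is bounded above for $r\in\R$, and so $W_j\in\fg$. Then $f(x)=\exp\big(-\sum_j(\tau_j\cdot x)W_j\big)v$ is $K$-valued and $e^{sW_j}f(s\sigma_j)=v$. By \eqref{5.4}, $C_0$ is cross-positive.

Conversely, assume \eqref{5.1} and \eqref{5.2}. By \eqref{2.2},
\[
\|T-I\|^2\leq c\sum_k|(\vp_k,Tv_k)|\leq c\|T-\Pi T\|.
\]
Hence \eqref{1.4} holds, and $F$ has the form \eqref{1.3} with $C$ defined by \eqref{5.3}. Each function differentiated in \eqref{5.4} is nonpositive and vanishes at $s=0$. So \eqref{5.4} holds, and $K$ is invariant by Lemma \ref{l3.4} and Proposition \ref{p3.2}.
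\end{proof}

We now return to the question that motivated this paper. Let $V$ be the space of self-adjoint $m\times m$ matrices with the Hilbert--Schmidt scalar product, and let $K$ be the cone of positive semidefinite matrices. Then $V_\bbC=\bbC^{m\times m}$, and a symbol is a continuous family of linear maps $F(\xi)$ of $\bbC^{m\times m}$ with $F(-\xi)[X^*]=(F(\xi)[X])^*$.

The cone $K$ is irreducible. Indeed, in a splitting every extreme ray would lie in one of the two summands, whereas the rank-one projections form a connected spanning set. The automorphisms of $K$ are the maps $X\mapsto GXG^*$ and $X\mapsto GX^\top G^*$ with $G$ invertible \cite{Sc65}. Hence
\[
\fg=\{Z_A\,|\,A\in\bbC^{m\times m}\},\qquad Z_A[X]=AX+XA^*.
\]
The normals to $K$ at $X$ are the sums of matrices $-ww^*$ with $(w,Xw)=0$. So $Z$ is cross-positive if and only if $(w,Z[uu^*]w)\geq0$ for all orthogonal $u,w\in\bbC^m$.

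\begin{theorem} \label{t5.2}
Let $F\colon\R^n\to\cL(\bbC^{m\times m})$ be a symbol. Then items $(i)$--$(iv)$ are equivalent: \\[1mm]
$(i)$ The operators $e^{tF(-i\nabla)}$, $t>0$, are bounded and positivity preserving in the space $L^2(\R^n,\bbC^{m\times m})$. \\[1mm]
$(ii)$ The functions $\xi\mapsto\big(w,e^{tF(\xi)}[uu^*]w\big)$ are positive semidefinite for all $t>0$ and $u,w\in\bbC^m$. \\[1mm]
$(iii)$ For all $w\in\bbC^m$ and all finite families $\xi_k\in\R^n$, $u_k\in\bbC^m$,
\begin{equation} \label{5.5}
\sum_{k,l}\big(w,F(\xi_k-\xi_l)[u_ku_l^*]w\big)\geq0\ \text{ whenever }\ \sum_k(w,u_k)=0.
\end{equation}
$(iv)$ $F$ is given by \eqref{5.1}, \eqref{5.2}, with $C_0$ cross-positive and $W_j=Z_{A_j}$, $A_j\in\bbC^{m\times m}$.
\end{theorem}
\begin{proof}
By Proposition \ref{p3.2} and Theorem \ref{t5.1}, each of $(i)$ and $(iv)$ means that $K$ is invariant. By Bochner's theorem and polarization, $(ii)$ says that $e^{tF}$ is the Fourier transform of a finite measure whose values map $K$ into $K$. This is Proposition \ref{p3.2}\,$(ii)$. Item $(iii)$ is the maximum principle for $\vp=-ww^*$ and $f=uu^*$, $u(x)=\sum_ke^{i(\xi_k\cdot x)}u_k$, and hence follows from invariance.

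Assume $(iii)$. We verify Theorem \ref{t4.3}\,$(iii)$. Taking all $u_k$ proportional to $u$ shows that $(w,F(\cdot)[uu^*]w)$ is conditionally positive semidefinite, so $F(\xi)=O(1+|\xi|^2)$ by Theorem \ref{t1.2}. A function $u\in\bbC^m+C_0^\infty(\R^n,\bbC^m)$ is the Fourier transform of a measure with finite moments of all orders. Push this measure forward under finitely-valued Borel maps which converge pointwise to the identity and do not increase $|\xi|$. This preserves the total mass $u(0)$, so \eqref{5.5} and dominated convergence give
\begin{equation} \label{5.6}
(w,\Lambda_F(uu^*)w)\geq0\ \text{ if }\ (w,u(0))=0.
\end{equation}

Now let $f\in\cD$ be $K$-valued, $|w|=1$, and $(w,f(0)w)=0$. For $\delta>0$ put
\[
f_\delta(x)=f(x)+\delta(I-ww^*)+\delta\big[\theta(x)|x|^2+1-\theta(x)\big]I.
\]
This matrix is positive definite for $x\neq0$, and its compression to $w^\perp$ is positive definite for all $x$. Block factorization gives $f_\delta=RR^*+s\,ww^*$ near $0$, with a smooth rectangular matrix $R$ and a smooth Schur complement $s$ satisfying $s(0)=0$, $s(x)\geq\delta|x|^2$. By Taylor's formula, $s(x)=x\cdot Q(x)x=|Q(x)^{1/2}x|^2$ near $0$, with $Q$ smooth and positive definite. So near $0$ the function $f_\delta$ is a finite sum of terms $uu^*$ with smooth $u$. Away from $0$ the columns of $f_\delta^{1/2}$ provide such a sum.

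Gluing by a smooth partition of unity of the form $\vartheta_1^2+\vartheta_2^2=1$, one obtains $f_\delta=\sum_ku_ku_k^*$ with $u_k\in\bbC^m+C_0^\infty(\R^n,\bbC^m)$. Since $(w,f_\delta(0)w)=0$, all $(w,u_k(0))$ vanish. Applying \eqref{5.6} and letting $\delta\downarrow0$ yields $(w,(\Lambda_Ff)w)\geq0$, as required.
\end{proof}

\begin{corollary} \label{c5.3}
Suppose $F$ satisfies the conditions of Theorem \ref{t5.2}. Then there is a symbol $\widetilde F$ such that $F-\widetilde F$ is the Fourier transform of a finite measure and $e^{t\widetilde F(-i\nabla)}$ is completely positive, that is, $\widetilde F\otimes\mathrm{id}_{\bbC^{k\times k}}$ satisfies the conditions of Theorem \ref{t5.2} for all $k\in\mathbb N$.
\end{corollary}
\begin{proof}
Using a linear right inverse of $A\mapsto Z_A$, write $\Pi T(y)=I+Z_{A(y)}$ with $\|A(y)\|\leq c\|T(y)-I\|$. Put $\widetilde T(y)[X]=(I+A(y))X(I+A(y))^*$. Then $\|\widetilde T-\Pi T\|\leq\|A\|^2$ is integrable by \eqref{1.4}, and hence so is $T-\widetilde T$. Define $\widetilde F$ by \eqref{5.1}, with $C_0$ replaced by $0$ and $e^{i(\xi\cdot y)}T(y)$ by $e^{i(\xi\cdot y)}\widetilde T(y)$. Then
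\[
F(\xi)-\widetilde F(\xi)=C_0+\int e^{i(\xi\cdot y)}\big[T(y)-\widetilde T(y)\big]\,d\nu(y).
\]
Since $\widetilde T-I$ is bounded and square integrable, $\widetilde F\otimes\mathrm{id}$ is of L\'evy--Khintchine type. The maps $\widetilde T(y)\otimes\mathrm{id}$ preserve the positive semidefinite matrices of size $mk$, while $W_j\otimes\mathrm{id}$ and $\Pi T(y)\otimes\mathrm{id}$ lie in the corresponding Lie algebra. So, as in the proof of Theorem \ref{t5.1}, \eqref{3.6} reduces to the valid inequality \eqref{5.4} with $C_0=0$.
\end{proof}

\begin{remark} \label{r5.4}
$(i)$ Let $F(\xi)$ be entrywise multiplication by a matrix $G(\xi)$. Then $e^{tF(\xi)}$ is entrywise multiplication by the Hadamard exponential of $tG(\xi)$, and \eqref{5.5} is conditional positive semidefiniteness of $G$ in the sense of \cite{GP17} (put $c_{k,j}=w_j\overline{u_{k,j}}$). The loss of positivity found there is thus due to letting this exponential act by the ordinary matrix product. \\[1mm]
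$(ii)$ Evaluating \eqref{5.1} at $\xi=0$ gives, for orthogonal $u,w\in\bbC^m$,
\[
(w,F(0)[uu^*]w)\geq2\sum_j|(w,A_ju)|^2+\int(w,T(y)[uu^*]w)\,d\nu(y).
\]
So any influence of the matrix variable on the motion in $\R^n$ forces dissipation in $F(0)$. This is an analog, for merely positive evolutions and arbitrary jumps, of the trade-off between decoherence and diffusion derived from complete positivity in \cite{OSSW22}. \hfill$\diamond$
\end{remark}

\appendix

\section{Arbitrary Closed Convex Sets} \label{sA}

Here we remove the assumptions that $S$ be proper and irreducible. Translating $S$ by $-v_0$ replaces $q$ by $q+F(0)v_0$, so we may suppose that $0\in S$. Let $Y_1$ be the linear span of $S$, and $Y_0$ the largest subspace contained in $S$. Then $S=S+Y_0$, and the image of $S$ in $Y_1/Y_0$ is proper, unless this quotient is trivial.

\begin{lemma} \label{lA.1}
$S$ is invariant for $(F,q)$ if and only if $q\in Y_1$, every $F(\xi)$ leaves $(Y_0)_\bbC$ and $(Y_1)_\bbC$ invariant, and the image of $S$ in $Y_1/Y_0$ is invariant for the induced pair.
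\end{lemma}
\begin{proof}
Let $S$ be invariant. Differentiating $U_t0\in S$ gives $q\in Y_1$. A $Y_1$-valued $p\in\cT$ is a multiple of a difference of two $S$-valued elements of $\cT$, so $e^{tF(-i\nabla)}p$ is $Y_1$-valued. If $p$ is $Y_0$-valued, then $U_t0+se^{tF(-i\nabla)}p$ is $S$-valued for all $s\in\R$, so $e^{tF(-i\nabla)}p$ is $Y_0$-valued. This proves the assertion on $F(\xi)$. Once $q\in Y_1$ and both subspaces are invariant, $U_t$ passes to the quotient, and the remaining claims follow from $S=S+Y_0$.
\end{proof}

By induction on the dimension, a proper set is a sum $S=S_1+\dots+S_r$ of proper irreducible sets $S_a\subset V_a$, where $V=V_1\oplus\dots\oplus V_r$. Invariance does not depend on the scalar product, and we choose one making the $V_a$ orthogonal. Let $h_a$ be the support function of $S_a$, and let $F_{a,a'}$ and $q_a$ be the blocks of $F$ and $q$.

\begin{theorem} \label{tA.2}
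$S$ is invariant for $(F,q)$ if and only if items $(i)$--$(iii)$ hold for each $a$: \\[1mm]
$(i)$ $F_{a,a}$ is of L\'evy--Khintchine type. \\[1mm]
$(ii)$ For $a'\neq a$, $F_{a,a'}(\xi)=\int e^{i(\xi\cdot y)}T_{a,a'}(y)\,d\nu_{a,a'}(y)$, with a finite nonnegative measure $\nu_{a,a'}$ on $\R^n$ and a bounded measurable family of linear maps $T_{a,a'}(y)\colon V_{a'}\to V_a$. \\[1mm]
$(iii)$ For a.e.\ $z\in V_a$, with $\vp$ and $\cE$ referring to $S_a$,
\[
\cE_{F_{a,a}}(z)+(\vp,q_a)+\sum_{a'\neq a}\int h_{a'}(T_{a,a'}(y)^*\vp)\,d\nu_{a,a'}(y)\leq0.
\]
\end{theorem}
\begin{proof}
The normals to $S$ are the sums of normals to the $S_a$. Hence the maximum principle for $S$ on $\cT$ is equivalent to the following: for each $a$, the pair $(\Lambda_{F_{a,a}},q')$ satisfies the maximum principle for $S_a$ on $\cT$ for every
\[
q'=q_a+\sum_{a'\neq a}\Lambda_{F_{a,a'}}p_{a'},\quad\text{$p_{a'}$ an $S_{a'}$-valued trigonometric polynomial.}
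\]
Suppose this holds. Vary one $p_{a'}$ in a small ball of the supremum norm around a constant interior value, keeping all other functions constant. As the normals to $S_a$ span $V_a$, the map $\Lambda_{F_{a,a'}}$ is bounded in the supremum norm, and Bochner's criterion gives $(ii)$.

Given $(ii)$, Lemma \ref{l2.4} with $O=\R^n$ and approximation by trigonometric polynomials show that
\[
\sup_{q'}(\vp,q')=(\vp,q_a)+\sum_{a'\neq a}\int h_{a'}(T_{a,a'}(y)^*\vp)\,d\nu_{a,a'}(y).
\]
It remains to apply Theorem \ref{t4.3} to $S_a$ and each $(F_{a,a},q')$, with one fixed representation of $F_{a,a}$. By Proposition \ref{p4.2}\,$(iii)$, the exceptional set does not depend on $q'$.
\end{proof}

\section{The Operator-Valued Case} \label{sB}

Let $\mathfrak D$ be a complex pre-Hilbert space, for instance, a common domain of some unbounded operators, and fix a unit vector $e\in\mathfrak D$. Below, $E$ runs through the finite-dimensional subspaces of $\mathfrak D$ containing $e$. We consider linear maps $Z$ from the span of $\{uw^*\,|\,u,w\in\mathfrak D\}$ to sesquilinear forms on $\mathfrak D$. Such a map is the same as a family of maps $Z_E\in\cL(\cL(E))$ compatible with compression. Symbols, measures, positivity, and cross-positivity are defined by requiring the respective property for every $E$. No boundedness is assumed.

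A sesquilinear form $A$ on $\mathfrak D$ defines $Z_A$ and $\Ad_A$, given on $E$ by $X\mapsto A_EX+XA_E^*$ and $X\mapsto A_EXA_E^*$. We put
\[
\langle Z\rangle=(e,Z[ee^*]e),\qquad\Pi Z=Z_A\ \text{ with }\ A(w,u)=(w,Z[ue^*]e)-\tfrac12\langle Z\rangle(w,u).
\]
If $Z=Z_{A'}$, then $A-A'$ is an imaginary scalar. So $\Pi$ is a projection onto $\fg$ on each $E$, and it commutes with compression.

\begin{theorem} \label{tB.1}
A symbol $F$ satisfies \eqref{5.5} for all $u_k,w\in\mathfrak D$ if and only if, on each $E$,
\begin{align} \label{B.1}
\begin{split}
F(\xi)&=C_0+i(b\cdot\xi)+\sum_{j=1}^d\big[-(\sigma_j\cdot\xi)^2+2i(\sigma_j\cdot\xi)Z_{A_j}+2\Ad_{A_j}\big] \\
&\quad+\int\big[e^{i(\xi\cdot y)}\,dN(y)-d(\Pi N)(y)-i\chi(y)(\xi\cdot y)\,d\langle N\rangle(y)\big].
\end{split}
\end{align}
Here $C_0$ is cross-positive, $b\in\R^n$, the $\sigma_j$ are linearly independent, and the $A_j$ are sesquilinear forms on $\mathfrak D$ with $A_j(e,e)=0$. The measure $N$ on $\R^n\backslash\{0\}$ has positive maps as values, and for each $E$ the variation of $N_E$ is a L\'evy measure, while that of $N_E-\Pi N_E$ is finite.

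If $\mathfrak D$ is a Hilbert space and $F$ is a norm continuous family of bounded operators on the trace class, these conditions are also equivalent to Theorem \ref{t5.2}\,$(ii)$ with $u,w\in\mathfrak D$.
\end{theorem}
\begin{proof}
For fixed $E$, write $dN_E=T\,d\nu$ with $\|T(y)\|=1$. Then \eqref{5.1} and \eqref{B.1} describe the same class of symbols, for three reasons. First, $Z_A^2-2\Ad_A=Z_{A^2}\in\fg$. Second, subtracting a scalar from $A_j$ only changes $b$, and changes $C_0$ by an element of $\fg$. Third, $\int\chi(y)|y|\,|\langle T(y)\rangle-1|\,d\nu(y)<\infty$ by \eqref{1.4}, so the two compensators differ by a change of $b$. In view of Theorem \ref{t5.2}, it remains to show that the data can be chosen compatibly.

The measure $N_E$ is the restriction of the distribution $\Lambda_{F_E}$ to $\R^n\backslash\{0\}$, and so is determined by $F_E$. Subtracting the integral from $F_E$ leaves a polynomial in $\xi$. Applying $\langle\,\cdot\,\rangle$ to it determines $b$ and $\sum_j(\sigma_j\cdot\xi)^2$, independently of $E$. By the proof of Theorem \ref{t4.1}, we may use the same $\sigma_j$ for all $E$. The linear term then determines $Z_{A_j}$, and hence $A_j$ because $A_j(e,e)=0$. The constant term determines $C_0$. Since compression preserves the form \eqref{B.1}, this uniqueness implies compatibility.

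Finally, let $F$ be as in the last assertion. Compression to $E$ converges strongly to the identity of the trace class as $E$ increases, so $e^{tF_E(\xi)}[uu^*]\to e^{tF(\xi)}[uu^*]$. Thus \eqref{5.5} implies $(ii)$ by Theorem \ref{t5.2}. Conversely, if $(ii)$ holds, each compression of $e^{tF}$ is the Fourier transform of a measure whose values are positive maps. Hence $\sum_{k,l}\big(w,e^{tF(\xi_k-\xi_l)}[u_ku_l^*]w\big)\geq0$. If $\sum_k(w,u_k)=0$, this sum vanishes at $t=0$, and differentiation gives \eqref{5.5}.
\end{proof}

For unbounded $F(\xi)$, Theorem \ref{tB.1} classifies the infinitesimal condition \eqref{5.5} only; it does not assert the existence of a semigroup.

\end{document}
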